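\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\cf}{\mathcal{F}}

\begin{document}

\title{\bfseries The Symbol of a L\'evy Driven Stochastic Differential Equation without It\^o's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\small
Let $X$ solve the equation $dX_t=\Phi(X_{t-})\,dZ_t$, $X_0=x$, where $Z$ is a L\'evy process with characteristic exponent $\psi$, and let $\sigma$ be the exit time of $X$ from a ball around $x$. Schilling and Schnurr proved that
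\[
   \lim_{t\downarrow0}\frac{1-\Ee^x e^{i(X^\sigma_t-x)^\top\xi}}{t}=\psi(\Phi^\top\!(x)\xi).
\]
We give a short proof, valid in all dimensions and for every continuous $\Phi$, which uses only the independence of the increments of $Z$, Riemann sums and bounded convergence. It\^o's formula, the L\'evy-It\^o decomposition, jump measures and the L\'evy-Khintchine formula are not needed. For bounded, locally Lipschitz $\Phi$ the same argument leads to the Feller property and to the generator.

\medskip\noindent\emph{MSC 2020:} 60H10; 60G51; 60J35; 47G30.

\smallskip\noindent\emph{Keywords:} symbol, L\'evy process, stochastic differential equation, exponential martingale, Feller semigroup
\end{abstract}

\section{Introduction}

The symbol of a Markov process is a state dependent substitute for the characteristic exponent of a L\'evy process. Its description as a derivative of characteristic functions at time zero goes back to Jacob \cite{jacob98} and Schilling \cite{schilling98}. Schilling and Schnurr \cite{SS} computed it for the solutions of L\'evy driven stochastic differential equations (SDEs). The purpose of this note is to simplify the proof of their main result, \cite{SS} Theorem 3.1.

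We begin with the setting. The space $(\Omega,\cf,(\cf_t)_{t\geq0},\Pp)$ satisfies the usual hypotheses, and $Z$ is an $\bbr^n$-valued L\'evy process for this filtration. Thus $Z$ is adapted and c\`adl\`ag, $Z_0=0$, and for $s<t$ the increment $Z_t-Z_s$ is independent of $\cf_s$ with
\begin{equation}\label{exponent}
   \Ee\, e^{i\eta^\top(Z_t-Z_s)}=e^{-(t-s)\psi(\eta)},\qquad \eta\in\bbr^n.
\end{equation}
The exponent $\psi:\bbr^n\to\bbc$ is continuous and $\psi(0)=0$. Given a continuous function $\Phi:\bbr^d\to\bbr^{d\times n}$, a \emph{solution} is an adapted c\`adl\`ag process $X=X^x$ such that
\begin{equation}\label{sde}
   X_t=x+\int_0^t\Phi(X_{s-})\,dZ_s,\qquad t\geq0.
\end{equation}
We put $X_{0-}:=x$, and write $\Pp^x$ and $\Ee^x$ to indicate the starting point. In \cite{SS} the coefficient is locally Lipschitz and of linear growth, so that there is a unique strong solution. The theorem in question says that its symbol is $\psi(\Phi^\top\!(x)\xi)$.

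The proofs known to us pass through the L\'evy triplet of $Z$. In \cite{SS} one applies It\^o's formula for jump processes, inserts the L\'evy-It\^o decomposition and compensates the jump measure. The drift, Gaussian and jump terms then give three limits, whose sum is identified by the L\'evy-Khintchine formula. The calculation is written out there for $d=n=1$; for the general case see \cite{thesis}. Calculations of the same type appear in \cite{iterated} and \cite{BS}. Alternatively, one can determine the semimartingale characteristics of $X$ and invoke Schnurr's formula for the symbol of an It\^o process, \cite{thesis} Theorem 4.4; this route is described in \cite{iterated}. K\"uhn \cite{kuehn}, who characterizes when the solution is a Feller process with the test functions in its domain, identifies the symbol by It\^o's formula and Dynkin's characteristic operator.

Our proof never splits $\psi$ into parts. It starts from the identity
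\begin{equation}\label{idea}
   \Ee\exp\left(i\int_0^tH_s^\top dZ_s+\int_0^t\psi(H_s)\,ds\right)=1
\end{equation}
for bounded integrands $H$. For step processes this is just \eqref{exponent}, applied once per step. The stochastic integral enters only through a factor of modulus one, so the passage to the limit requires no estimate for it. The theorem follows by differentiating \eqref{idea} at $t=0$.

The identity \eqref{idea} is not new. It is an instance of the exponential compensation of semimartingales, see \cite{JS} Section II.2, \cite{KS} and \cite{CR}, and for stable processes it appears in \cite{RW}. The elementary proof below is also of a familiar kind. Dividing by conditional characteristic functions is the device behind the principle of conditioning \cite{jakubowski}, which is applied to stochastic integrals in \cite{PT}; for deterministic $H$ the Riemann sum argument is \cite{CT} Lemma 15.1. What we add is the observation that this argument already yields the symbol, so that the stochastic calculus of jump processes can be left out.

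Section 2 recalls the definition of the symbol and proves \eqref{idea}. The main theorem is in Section 3; its whole proof consists of the proofs of Lemma \ref{lem:exp} and Theorem \ref{thm:main}. Section 4 contains two examples. In Section 5 we recover the results of \cite{SS} on the Feller property and the generator, for which a second It\^o calculation is used there.

\section{The Symbol and an Exponential Identity}

\begin{definition}[\cite{SS} Definition 2.1]
For $x\in\bbr^d$ and $R>0$ let $\sigma:=\inf\{t\geq0:|X_t-x|>R\}$ and $X^\sigma_t:=X_{t\wedge\sigma}$. The process $X$ has the \emph{symbol} $p:\bbr^d\times\bbr^d\to\bbc$ if
\[
   p(x,\xi)=\lim_{t\downarrow0}\frac{1-\Ee^x e^{i(X^\sigma_t-x)^\top\xi}}{t}
   \qquad\text{for all } x,\xi\in\bbr^d \text{ and } R>0.
\]
\end{definition}

We use two properties of the stochastic integral which belong to its construction and hold for every semimartingale integrator. Let $H$ be an adapted $\bbr^n$-valued c\`agl\`ad process, that is, left continuous with right limits.
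\begin{description}
\item[\normalfont(I1)] For every stopping time $\tau$ we have $\int_0^{t\wedge\tau}H_s^\top dZ_s=\int_0^tH_s^\top\I_{\{s\leq\tau\}}\,dZ_s$.
\item[\normalfont(I2)] With $t_k:=kt/m$, the sums $\sum_{k=0}^{m-1}H_{t_k}^\top(Z_{t_{k+1}}-Z_{t_k})$ converge in probability to $\int_0^tH_s^\top dZ_s$ as $m\to\infty$.
\end{description}
See \cite{protter} Theorems II.12 and II.21.

\begin{lemma}\label{lem:exp}
Let $H$ be a bounded, adapted, c\`agl\`ad process in $\bbr^n$, and set
\[
   Y_t:=\int_0^tH_s^\top dZ_s,\qquad \Lambda_t:=\int_0^t\psi(H_s)\,ds .
\]
Then $\Ee\,e^{iY_t+\Lambda_t}=1$ for every $t>0$.
\end{lemma}

\begin{proof}
Since $\psi$ is continuous, $|\psi(H_s)|\leq c$ for some constant $c$. Put $t_k:=kt/m$ and
\[
   U_k:=\exp\Big(iH_{t_k}^\top(Z_{t_{k+1}}-Z_{t_k})+\tfrac tm\,\psi(H_{t_k})\Big),\qquad 0\leq k<m.
\]
Each $U_k$ is $\cf_{t_{k+1}}$-measurable and $|U_k|\leq e^{ct/m}$. As $H_{t_k}$ is $\cf_{t_k}$-measurable and the increment of $Z$ is independent of $\cf_{t_k}$, \eqref{exponent} gives $\Ee(U_k\,|\,\cf_{t_k})=1$. Hence
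\[
   \Ee\,(U_0U_1\cdots U_{m-1})=1 .
\]
Let $m\to\infty$. The sums $\frac tm\sum_k\psi(H_{t_k})$ tend to $\Lambda_t$ along every path, because $s\mapsto\psi(H_s)$ is bounded and left continuous. Together with (I2) this shows that $U_0\cdots U_{m-1}\to e^{iY_t+\Lambda_t}$ in probability. The products are bounded by $e^{ct}$, so their expectations converge.
\end{proof}

\section{Computing the Symbol}

\begin{theorem}\label{thm:main}
Let $\Phi:\bbr^d\to\bbr^{d\times n}$ be continuous and let $X$ be a solution of \eqref{sde}. Then, for all $\xi\in\bbr^d$ and $R>0$,
\[
   \lim_{t\downarrow0}\frac{1-\Ee^x e^{i(X^\sigma_t-x)^\top\xi}}{t}=\psi(\Phi^\top\!(x)\xi).
\]
In particular, if $\Phi$ is locally Lipschitz and of linear growth, the unique strong solution has the symbol $p(x,\xi)=\psi(\Phi^\top\!(x)\xi)$.
\end{theorem}

\begin{proof}
The process $H_s:=\Phi^\top\!(X_{s-})\xi\,\I_{\{s\leq\sigma\}}$ is adapted and c\`agl\`ad. It is bounded, since $|X_{s-}-x|\leq R$ for $s\leq\sigma$; say $|\psi(H_s)|\leq c$. By \eqref{sde} and (I1) we have $Y_t=(X^\sigma_t-x)^\top\xi$, and Lemma \ref{lem:exp} gives
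\begin{equation}\label{key}
   \frac{1-\Ee^x e^{iY_t}}{t}=\Ee^x\left(e^{iY_t}\,\frac{e^{\Lambda_t}-1}{t}\right).
\end{equation}
Let $t\downarrow0$. By right continuity of the paths, $\sigma>0$, $Y_t\to0$ and $H_t\to\Phi^\top\!(x)\xi$ almost surely. Thus $\Lambda_t/t\to\psi(\Phi^\top\!(x)\xi)$, and the random variable on the right of \eqref{key} has the same limit. For $t\leq1$ its modulus is at most $(e^{ct}-1)/t\leq e^c-1$. Bounded convergence finishes the proof.
\end{proof}

If $\Phi$ is bounded there is no need to stop, and \eqref{key} also provides a bound that is uniform in $x$; compare \cite{BS} Lemma 3.4. With $\|\Phi\|_\infty$ the supremum of the operator norms, write
\[
   \lambda_t(x,\xi):=\Ee^x e^{i(X_t-x)^\top\xi},\qquad
   c(\xi):=\sup\big\{|\psi(\eta)|:|\eta|\leq\|\Phi\|_\infty|\xi|\big\}.
\]

\begin{corollary}\label{cor:bounded}
If $\Phi$ is bounded and continuous, then
\[
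   \lim_{t\downarrow0}\frac{1-\lambda_t(x,\xi)}{t}=\psi(\Phi^\top\!(x)\xi)
   \qquad\text{and}\qquad |1-\lambda_t(x,\xi)|\leq 2t\,c(\xi),\quad t>0.
\]
\end{corollary}

\begin{proof}
The preceding proof applies with $\sigma=\infty$ and $c=c(\xi)$. It gives the limit, and by \eqref{key} we have $|1-\lambda_t(x,\xi)|\leq\min\{2,e^{tc}-1\}\leq2tc$.
\end{proof}

\section{Examples}

Both equations below occur in \cite{SS}.

\begin{example}[Adding a drift]
Let $\Psi:\bbr^d\to\bbr^d$ be continuous. The equation $dX_t=\Phi(X_{t-})\,dZ_t+\Psi(X_{t-})\,dt$ is driven by the L\'evy process $(Z_t,t)$, whose exponent is $(\eta,\theta)\mapsto\psi(\eta)-i\theta$. Every family of solutions therefore has the symbol $\psi(\Phi^\top\!(x)\xi)-i\Psi(x)^\top\xi$.
\end{example}

\begin{example}[A solution which is not a Feller process]
Let $Z$ be a standard Poisson process, so $\psi(\eta)=1-e^{i\eta}$, and let $\Phi(x)=-x$. The solution stays at $x$ until the first jump of $Z$ and vanishes afterwards. For every $R$ we get $\Ee^xe^{i(X^\sigma_t-x)\xi}=e^{-t}+(1-e^{-t})e^{-ix\xi}$. The symbol is $1-e^{-ix\xi}=\psi(-x\xi)$, in agreement with Theorem \ref{thm:main}.
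\end{example}

\section{An Application to the Generator}

From now on $\Phi$ is bounded and locally Lipschitz. Let $T_tu(x):=\Ee^xu(X_t)$, and let $C_\infty$ be the space of continuous functions on $\bbr^d$ which tend to zero at infinity. We call $X$ a \emph{Feller process} if $(T_t)_{t\geq0}$ is a strongly continuous semigroup on $C_\infty$, and we denote its generator by $(A,D(A))$. Our Fourier transform is $\widehat u(\xi)=(2\pi)^{-d}\int e^{-iy^\top\xi}u(y)\,dy$.

In this section only, we use three further standard facts.
\begin{description}
\item[\normalfont(S1)] The solutions form a time homogeneous Markov family; in particular $T_{t+s}=T_tT_s$.
\item[\normalfont(S2)] If $x_j\to x$, then $X^{x_j}\to X^x$ in probability, uniformly on compact time intervals.
\item[\normalfont(S3)] There is a constant $C$ such that $|\psi(\eta)|\leq C(1+|\eta|^2)$ for all $\eta\in\bbr^n$.
\end{description}
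For (S3) see \cite{jacob1} Lemma 3.6.22. For globally Lipschitz coefficients, (S1) is in \cite{applebaum} Section 6.4 and (S2) is \cite{protter} Theorem V.15. Both carry over to our case by localization: a globally Lipschitz coefficient which equals $\Phi$ on $\{|y|\leq k\}$ gives the same solution up to the exit from this ball, and the exit times tend to infinity with $k$.

The next theorem corresponds to \cite{SS} Corollary 3.3 and Theorem 3.5. The passage from $\lambda_t$ to the generator by Fourier inversion follows the idea of \cite{jacob98}.

\begin{theorem}
If $\Phi$ is bounded and locally Lipschitz, then $X$ is a Feller process, $C_c^\infty\subset D(A)$, and
\begin{equation}\label{pdo}
   Au(x)=-\int_{\bbr^d}e^{ix^\top\xi}\,\psi(\Phi^\top\!(x)\xi)\,\widehat u(\xi)\,d\xi,\qquad u\in C_c^\infty .
\end{equation}
\end{theorem}

\begin{proof}
Let $u\in C_c^\infty$ and denote the right-hand side of \eqref{pdo} by $Lu(x)$. Fourier inversion gives
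\[
   T_tu(x)-u(x)=\int e^{ix^\top\xi}\big(\lambda_t(x,\xi)-1\big)\widehat u(\xi)\,d\xi .
\]
By (S3), $c\,\widehat u$ is integrable. Corollary \ref{cor:bounded} and dominated convergence therefore yield
\begin{equation}\label{pointwise}
   \|T_tu-u\|_\infty\leq2t\,\|c\,\widehat u\|_{L^1},\qquad
   \lim_{t\downarrow0}\frac{T_tu(x)-u(x)}{t}=Lu(x).
\end{equation}

\emph{The Feller property.} Let $f\in C_\infty$. The $T_t$ are contractions and $C_c^\infty$ is dense in $C_\infty$, so \eqref{pointwise} implies $\|T_tf-f\|_\infty\to0$ as $t\downarrow0$. By (S2), $T_tf$ is continuous. Apply the truncation inequality $\Pp(|V|\geq r)\leq\frac r2\int_{-2/r}^{2/r}(1-\Ee\,e^{isV})\,ds$ to the coordinates of $X_t-x$. With Corollary \ref{cor:bounded} we obtain
\[
   \sup_x\Pp^x\big(|X_t-x|\geq r\sqrt d\big)\leq4dt\sup_{|\xi|\leq2/r}c(\xi)\xrightarrow{r\to\infty}0 .
\]
Hence $T_tf$ vanishes at infinity, and by (S1) $X$ is a Feller process.

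\emph{The function $Lu$ is in $C_\infty$.} For a $d\times n$ matrix $M$ with $\|M\|\leq\|\Phi\|_\infty$ put
\[
   g_M(x):=-\int e^{ix^\top\xi}\psi(M^\top\xi)\widehat u(\xi)\,d\xi .
\]
By the Riemann-Lebesgue lemma and dominated convergence, $M\mapsto g_M$ is a continuous map into the complex space $C_\infty$. Its range is compact, so the $g_M$ vanish at infinity uniformly in $M$. Thus $Lu(x)=g_{\Phi(x)}(x)$ is continuous and vanishes at infinity.

\emph{Uniform convergence.} By \eqref{pointwise}, (S1) and bounded convergence, the continuous function $t\mapsto T_tu(x)$ has the right derivative $T_tLu(x)$, which is again continuous in $t$. Therefore $T_tu(x)-u(x)=\int_0^tT_sLu(x)\,ds$ and
\[
   \Big\|\frac{T_tu-u}{t}-Lu\Big\|_\infty\leq\sup_{s\leq t}\|T_sLu-Lu\|_\infty\xrightarrow{t\downarrow0}0 .
\]
This means that $u\in D(A)$ and $Au=Lu$.
\end{proof}

\end{document}
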